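\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\F}{\mathbf F}
\newcommand{\PP}{\mathbf P}
\newcommand{\OO}{\mathscr O}
\newcommand{\up}{\underline p}
\DeclareMathOperator{\D}{D}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Fil}{Fil}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\title{Point counts of Fourier-Mukai partners in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

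\begin{document}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Musta\c{t}\u{a} asked whether derived equivalent smooth projective varieties over a finite field have the same zeta function. This paper gives a partial answer in every dimension. Under a numerical condition on the kernel, we show that Fourier-Mukai partners have the same Witt vector cohomology in each degree, and we deduce a congruence between their numbers of points.

Let $X$ and $Y$ be smooth projective varieties of dimension $n$ over a field $k$, and let $P\in\D(X\times Y)$ be the kernel of an equivalence $\D(X)\to\D(Y)$. Write $P_y$ and $P_x$ for the derived restrictions of $P$ to geometric fibers $X\times\{y\}$ and $\{x\}\times Y$. For line bundles $L$ on $X$ and $M$ on $Y$ consider the integers
$$
\chi(P_y\otimes L)\quad\text{and}\quad\chi(P_x\otimes M),
$$
which are independent of $x$ and $y$. We call $P$ \emph{nondegenerate} if $L$ and $M$ can be chosen so that both integers are nonzero, and \emph{primitive at $p$} if they can be chosen so that both are prime to $p$. The condition on $P_y$ is the $p$-part of the usual criterion for a moduli space of sheaves to be fine, namely that the values of the Hilbert polynomial have no common factor.

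\begin{thm}\label{T:count}
Let $X$ and $Y$ be smooth projective varieties of dimension $n$ over a finite field $\F_q$ of characteristic $p>2n$. Suppose that they are derived equivalent by a kernel which is primitive at $p$.
\begin{enumerate}
\item For every $i$ and every $\ell\neq p$, an algebraic integer not divisible by $q$ has the same multiplicity as an eigenvalue of Frobenius on $H^i(X_{\overline\F_q},\Q_\ell)$ and on $H^i(Y_{\overline\F_q},\Q_\ell)$.
\item For every $s\geq1$ we have
$$
\#X(\F_{q^s})\equiv\#Y(\F_{q^s})\pmod{q^s(q^s-1)^2}.
$$
\end{enumerate}
\end{thm}

Behind this is an integral statement. It requires no lifting to characteristic $0$, no degeneration of spectral sequences and no absence of torsion.

\begin{thm}\label{T:witt}
Let $X$ and $Y$ be smooth projective varieties of dimension $n$ over a perfect field $k$ of characteristic $p>2n$, and let $P$ be the kernel of an equivalence $\D(X)\to\D(Y)$.
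\begin{enumerate}
\item If $\chi(P_y\otimes L)$ is prime to $p$ for some line bundle $L$ on $X$, then $H^i(Y,W\OO_Y)$ is a direct summand of $H^i(X,W\OO_X)$ for all $i$, compatibly with $F$ and $V$.
\item If $P$ is primitive at $p$, then an algebraic correspondence induces isomorphisms
$$
H^i(X,W_m\OO_X)\simeq H^i(Y,W_m\OO_Y)
$$
for all $i$ and $m$, compatible with $F$, $V$ and restriction.
\end{enumerate}
\end{thm}

In case (2) the Artin-Mazur functors of $X$ and $Y$ in degree $i$ are therefore isomorphic whenever both are smooth formal groups, since their Cartier modules are the groups $H^i(W\OO)$ \cite{AM}.

When the equivalence comes from characteristic $0$, the conditions involving $p$ can be dropped at the cost of an isogeny.

\begin{thm}\label{T:lift}
Let $A$ be a complete discrete valuation ring of characteristic $0$ with perfect residue field $k$ of characteristic $p>0$. Let $\mathscr X$ and $\mathscr Y$ be smooth projective $A$-schemes with geometrically connected fibers, and let $X$ and $Y$ be their closed fibers. Suppose that the generic fibers are derived equivalent by a nondegenerate kernel, for instance by a coherent sheaf. Then
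$$
H^i(X,W\OO_X)_\Q\simeq H^i(Y,W\OO_Y)_\Q
$$
as $F$-isocrystals for all $i$. If $k$ is finite, both conclusions of Theorem \ref{T:count} hold.
\end{thm}

These results fall short of a full answer to Musta\c{t}\u{a}'s question. We obtain a congruence and not an equality, and we have not been able to remove the hypothesis on the kernel. Some hypothesis is needed in Theorem \ref{T:witt} (see Remark \ref{R:sharp}), but we know of no reason why one should be needed in Theorem \ref{T:count}. Remark \ref{R:left} describes the part of the zeta function that is left undetermined.

Equality of zeta functions was proved for K3 surfaces by Lieblich and Olsson \cite{LO}, and independently by Huybrechts. Honigs proved it for surfaces, abelian varieties and threefolds \cite{H1,H2}. These arguments use the Mukai motive, which remembers the cohomological degree only modulo $2$. For threefolds the missing information is the invariance of $H^1$, proved in the appendix to \cite{H2}. Antieau and Bragg \cite{AnB} used topological Hochschild homology to obtain $p$-adic invariants in low dimension, as well as the height of a Calabi-Yau variety. Theorems \ref{T:count} and \ref{T:witt} separate all of the degrees, for the part of slope less than $1$.

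The corresponding problem over the complex numbers is the derived invariance of Hodge numbers. We refer to \cite{A2,A3} for recent progress and to \cite{AdB} for counterexamples in characteristic $p$. Our starting point is an idea of Abuaf \cite{A1}: if a line bundle on $Y$ corresponds to an object of nonzero rank on $X$, then the trace shows that $H^*(X,\OO_X)$ embeds in $H^*(Y,\OO_Y)$. As constructed, this embedding has no visible relation with Frobenius or with Witt vectors. We show that both the embedding and its retraction are induced by algebraic cycles of the middle dimension, and such cycles do act on Witt vector cohomology. This last principle is the one used by Chatzistamatiou and R\"ulling for birational maps \cite{CR1,CR2}.

\subsection{Outline of the paper}
Section \ref{S:hh} computes the action of a kernel on Hochschild homology in the range of characteristics we need. In section \ref{S:cycles} we construct the two correspondences and compute their composite on the cohomology of the structure sheaf (Proposition \ref{P:key}). Theorem \ref{T:witt} is proved in section \ref{S:witt}, and the first assertion of Theorem \ref{T:lift} in section \ref{S:lift}. The statements about finite fields are deduced in section \ref{S:count}.

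\subsection{Notation}
Varieties are geometrically connected, and $n\geq1$. We write $\D(Z)$ for the bounded derived category of coherent sheaves on $Z$, and $\Phi_P$ for the functor with kernel $P$. Equivalences are linear over the ground field. For a perfect field $k$ of characteristic $p$ we put $W=W(k)$ and $W_m=W_m(k)$.

\section{The Hochschild realization}\label{S:hh}

In this section and the next, $k$ is a perfect field whose characteristic is either $0$ or $p>2n$. In characteristic $0$ the results of this section are well known (see for example \cite{MS}). We give the arguments in order to keep track of denominators.

\subsection{Formal properties}\label{SS:formal}
For a smooth projective $k$-scheme $Z$, let $\HH_*(Z)$ be the Hochschild homology of the dg category of perfect complexes on $Z$. We use the following standard facts \cite{Keller,Shk}.

A functor given by a kernel induces a map on $\HH_*$, compatibly with composition. There is a K\"unneth isomorphism $\HH_*(Z)\otimes\HH_*(Z')\simeq\HH_*(Z\times Z')$, natural for such functors in each variable. The tensor product makes $\HH_*(Z)$ a ring.

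For $E\in\D(Z)$, the inclusion of the Hochschild chains of length zero defines maps
$$
\ch(E,-):\Ext^i(E,E)\to\HH_{-i}(Z).
$$
They are multiplicative for tensor products, and they are natural:
\begin{equation}\label{E:natural}
\Phi_*\ch(E,a)=\ch(\Phi(E),\Phi(a)).
\end{equation}
The class $\ch(E):=\ch(E,\id_E)$ is additive in $E$, and the functor $-\otimes E$ induces multiplication by $\ch(E)$.

\subsection{Comparison with Hodge cohomology}
By \cite{Keller}, $\HH_*(Z)$ is the hypercohomology of the sheafified Hochschild complex of $\OO_Z$. The formula
$$
a_0\otimes\dots\otimes a_j\mapsto\frac1{j!}\,a_0\,da_1\wedge\dots\wedge da_j\qquad(j\leq2n)
$$
therefore defines a ring homomorphism
$$
I:\HH_*(Z)\to\bigoplus_{j\leq2n}H^*(Z,\Omega^j_Z),
$$
where forms of degree greater than $2n$ are set equal to zero. It commutes with pullback. By the Hochschild-Kostant-Rosenberg theorem it is an isomorphism when $\dim Z\leq2n$. For $\alpha\in H^i(Z,\OO_Z)$ it sends $\ch(\OO_Z,\alpha)$ to $\alpha$.

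\begin{lem}
After the component of $I$ in $\Omega^j$ is multiplied by $c^{-j}$, for a constant $c\in k^\times$ independent of $Z$, the class $I(\ch(E))$ is the Chern character of $E$ in Hodge cohomology.
\end{lem}
\begin{proof}
Both classes are additive, multiplicative and compatible with pullback. By the splitting principle it is enough to treat $\OO(1)$ on $\PP^N$ for $N\geq2n$. Here $I(\ch(\OO(1)))=f(h)$, where $h$ is the hyperplane class and $f\in k[h]/(h^{2n+1})$ is independent of $N$, with $f(0)=1$. Pulling back along a Segre embedding gives $f(x+y)=f(x)f(y)$ in degrees at most $2n$. As $(2n)!$ is invertible, $f(h)=\exp(ch)$ for some $c\in k$. Finally $c\neq0$, because $\ch(\OO)$ and $\ch(\OO(1))$ form a basis of $\HH_0(\PP^1)$.
\end{proof}

From now on we use the normalized map $I$ to identify Hochschild homology with Hodge cohomology in dimension at most $2n$. Multiplicativity gives
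\begin{equation}\label{E:scalar}
\ch(E,\alpha\cdot\id_E)=\alpha\cdot\ch(E)\qquad\text{for }\alpha\in H^i(Z,\OO_Z).
\end{equation}

\begin{prop}\label{P:rr}
Let $X$ and $Y$ be smooth projective varieties of dimension $n$, and let $P\in\D(X\times Y)$. The map induced by $\Phi_P$ on Hochschild homology is
$$
a\mapsto\pr_{2*}\big(\pr_1^*(a\cdot\Td_X)\cdot\ch(P)\big),
$$
where $\pr_{2*}$ is the pushforward in Hodge cohomology.
\end{prop}
\begin{proof}
The functor $R\Gamma:\D(X)\to\D(k)$ induces a linear form on $\HH_0(X)$. By Serre duality this form is $a\mapsto\Tr_X(a\cdot t)$ for a unique class $t\in\bigoplus_jH^j(X,\Omega^j_X)$. The functor $\Phi_P$ is the composite of $\pr_1^*$, the tensor product with $P$, and $R\Gamma\otimes\id$. By \ref{SS:formal}, the stated formula therefore holds for all $Y$ and $P$ with $t$ in place of $\Td_X$.

To identify $t$, take $Y=X$ and $P=\Delta_*\OO_X$. The Riemann-Roch theorem without denominators \cite[Theorem 15.3]{Fulton} gives
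$$
\ch(\Delta_*\OO_X)=\Delta_*(\Td_X^{-1})
$$
in the Chow ring of $X\times X$ with $(2n)!$ inverted. The cycle class map to Hodge cohomology respects pullback, pushforward and products \cite{CR1}, so the same formula holds in Hodge cohomology. The identity functor thus acts as multiplication by $t\cdot\Td_X^{-1}$, and hence $t=\Td_X$.
\end{proof}

\section{Two correspondences attached to a line bundle}\label{S:cycles}

Let $\Phi=\Phi_P:\D(X)\to\D(Y)$ be an equivalence between smooth projective varieties of dimension $n$, and let $Q\in\D(Y\times X)$ be the kernel of its inverse.

\begin{lem}\label{L:rank}
For line bundles $L$ on $X$ and $M$ on $Y$ we have
$$
\rk\Phi(L)=\chi(P_y\otimes L),\qquad\rk\Phi^{-1}(M)=\chi(P_x\otimes M^{-1}).
$$
\end{lem}
\begin{proof}
The first formula is base change. For the second, note that $Q\simeq P^\vee\otimes\omega_Y[n]$ and apply base change and Serre duality.
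\end{proof}

\begin{remark}\label{R:examples}
The hypotheses of the introduction hold in the following cases.
\begin{enumerate}
\item If $P$ is a coherent sheaf, then it is nondegenerate. Indeed, for general $x$ and $y$ the objects $P_x$ and $P_y$ are nonzero sheaves, so their Hilbert polynomials are nonzero.
\item If moreover these two sheaves have multiplicity prime to $p$ with respect to some polarizations, then $P$ is primitive at $p$, since the multiplicity is an iterated difference of the Hilbert polynomial. This covers vector bundles of rank prime to $p$ when $X$ and $Y$ have polarizations of degree prime to $p$.
\item If $P_x$ is the structure sheaf of a point for one $x$, then $P$ is primitive at every prime.
\end{enumerate}
\end{remark}

Fix a line bundle $M$ on $Y$, and put $E:=\Phi^{-1}(M)$ and $r:=\rk E$. Writing $[\,\cdot\,]_n$ for the component of codimension $n$, define
\begin{align*}
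z&:=\big[\pr_1^*(\ch(E)\Td_X)\cdot\ch(P)\big]_n&&\text{on }X\times Y,\\
z'&:=\big[\pr_1^*(\ch(M)\Td_Y)\cdot\ch(Q)\big]_n&&\text{on }Y\times X.
\end{align*}
Each is a polynomial in Chern classes of vector bundles with coefficients in $\Z[1/(2n)!]$, and we fix such expressions. As the codimension is $n$, the induced maps on Hodge cohomology preserve the bidegree. In particular we get
$$
z_*:H^i(X,\OO_X)\to H^i(Y,\OO_Y),\qquad z'_*:H^i(Y,\OO_Y)\to H^i(X,\OO_X).
$$

\begin{prop}\label{P:key}
For every $i$, the composite $z'_*\circ z_*$ is multiplication by $r$ on $H^i(X,\OO_X)$.
\end{prop}
\begin{proof}
Let $\alpha\in H^i(X,\OO_X)$. The functor $\Phi^{-1}$ induces an isomorphism
$$
H^i(Y,\OO_Y)=\Ext^i(M,M)\to\Ext^i(E,E),
$$
so there is a class $\beta\in H^i(Y,\OO_Y)$ with $\Phi^{-1}(\beta\cdot\id_M)=\alpha\cdot\id_E$. By \eqref{E:natural} and \eqref{E:scalar},
$$
\Phi_*(\alpha\cdot\ch(E))=\beta\cdot\ch(M)\qquad\text{and}\qquad(\Phi^{-1})_*(\beta\cdot\ch(M))=\alpha\cdot\ch(E).
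$$
Compute the left sides by Proposition \ref{P:rr} and take the components in $H^i(\OO)$. The first equation gives $z_*(\alpha)=\beta$, and the second gives $z'_*(\beta)=r\alpha$.
\end{proof}

\begin{remark}
The proof uses that every self-extension of the object $E$ comes from $H^*(Y,\OO_Y)$. This information is not contained in the class of $P$ in $K$-theory, and so is not seen by the Mukai motive. Note also that $z$ is obtained by twisting $P$ by the complex $E$. Twists of $P$ by line bundles, and their middle components, are studied in \cite{MTY}.
\end{remark}

\section{Passage to Witt vectors}\label{S:witt}

In this section $k$ is perfect of characteristic $p>2n$.

\subsection{Review of the de Rham-Witt complex}\label{SS:drw}
Let $Z$ be a smooth projective variety of dimension $d$. The de Rham-Witt sheaves \cite{Illusie} carry operators
$$
R,F:W_m\Omega^j_Z\to W_{m-1}\Omega^j_Z,\qquad V,\up:W_{m-1}\Omega^j_Z\to W_m\Omega^j_Z,
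$$
where $\up$ lifts a section and multiplies it by $p$. They commute with pullback. The maps $R$ and $F$ are multiplicative, and
\begin{equation}\label{E:projection}
V(a\cdot Fb)=V(a)\cdot b,\qquad\up(a\cdot Rb)=\up(a)\cdot b.
\end{equation}
We need two further facts.
\begin{enumerate}
\item (Ekedahl \cite{Ekedahl}.) There are trace isomorphisms $\Tr_Z:H^d(Z,W_m\Omega^d_Z)\to W_m$ commuting with $V$ and $\up$, and for $m=1$ they agree with the trace of Serre duality up to sign. The resulting pairings
$$
H^i(Z,W_m\OO_Z)\times H^{d-i}(Z,W_m\Omega^d_Z)\to W_m
$$
of $W_m$-modules of finite length are perfect.
\item (Gros \cite{Gros}.) A vector bundle on $Z$ has Chern classes in $H^j(Z,W_m\Omega^j_Z)$ which are compatible with $R$, and which for $m=1$ are its Chern classes in Hodge cohomology. They come from the logarithmic subsheaves, on which $F=R$, so they are also compatible with $F$.
\end{enumerate}

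\begin{lem}\label{L:action}
Let $X$ and $Y$ be smooth projective varieties of dimension $n$. Let $z$ be a polynomial with coefficients in $\Z_{(p)}$ in Chern classes of vector bundles on $X\times Y$, homogeneous of codimension $n$. Then there are $W$-linear maps
$$
u_m:H^i(X,W_m\OO_X)\to H^i(Y,W_m\OO_Y)
$$
commuting with $R$, $F$ and $V$, such that $u_1=\pm z_*$.
\end{lem}
\begin{proof}
By \ref{SS:drw}(2), $z$ defines classes $z_m\in H^n(X\times Y,W_m\Omega^n)$ with $Rz_m=Fz_m=z_{m-1}$. By \ref{SS:drw}(1) we may define $u_m$ by requiring that
$$
\Tr_Y(u_m(\alpha)\cdot\gamma)=\Tr_{X\times Y}(\alpha\cdot z_m\cdot\gamma)
$$
for all $\gamma\in H^{n-i}(Y,W_m\Omega^n_Y)$. Here we omit the pullbacks to $X\times Y$ from the notation. For $m=1$ the projection formula gives $u_1=\pm z_*$.

Let $\alpha$ have level $m-1$ and $\gamma$ level $m$. By \eqref{E:projection},
\begin{align*}
\Tr_Y(u_m(V\alpha)\cdot\gamma)&=V\Tr_{X\times Y}(\alpha\cdot z_{m-1}\cdot F\gamma)\\
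&=V\Tr_Y(u_{m-1}(\alpha)\cdot F\gamma)=\Tr_Y(Vu_{m-1}(\alpha)\cdot\gamma).
\end{align*}
Hence $u_mV=Vu_{m-1}$.

Now let $\alpha$ have level $m$ and $\gamma$ level $m-1$. Then
\begin{align*}
V\Tr_Y(Fu_m(\alpha)\cdot\gamma)&=\Tr_{X\times Y}(\alpha\cdot z_m\cdot V\gamma)\\
&=V\Tr_{X\times Y}(F\alpha\cdot z_{m-1}\cdot\gamma)=V\Tr_Y(u_{m-1}(F\alpha)\cdot\gamma).
\end{align*}
Since $V:W_{m-1}\to W_m$ is injective, $Fu_m=u_{m-1}F$. The map $\up:W_{m-1}\to W_m$ is also injective, so the same computation with $(R,\up)$ in place of $(F,V)$ gives $Ru_m=u_{m-1}R$.
\end{proof}

\begin{prop}\label{P:split}
In the situation of section \ref{S:cycles}, suppose that $r$ is prime to $p$. Let $u_m$ and $u'_m$ be the maps attached to $z$ and $z'$ by Lemma \ref{L:action}. Then $u'_mu_m$ is an automorphism of $H^i(X,W_m\OO_X)$ for all $i$ and $m$.
\end{prop}
\begin{proof}
Fix $i$. By Proposition \ref{P:key}, $u'_1u_1$ is multiplication by $\rho$, where $\rho=\pm r$. The endomorphisms $\theta_m:=u'_mu_m-\rho$ commute with $R$ and $V$, and $\theta_1=0$. We show by induction that $\theta_m^m=0$. The exact sequence
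$$
H^i(X,W_{m-1}\OO_X)\xrightarrow{\ V\ }H^i(X,W_m\OO_X)\xrightarrow{R^{m-1}}H^i(X,\OO_X)
$$
shows that the image of $\theta_m$ lies in the image of $V$. Moreover $\theta_m^{m-1}V=V\theta_{m-1}^{m-1}=0$, which proves the claim. As $\rho$ is a unit in $W$, the map $\rho+\theta_m$ is invertible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:witt}]
Under the hypothesis of (1), the object $\Phi(L)$ has rank prime to $p$ by Lemma \ref{L:rank}. Apply Proposition \ref{P:split} to the equivalence $\Phi^{-1}$ and the line bundle $L$. It exhibits $H^i(Y,W_m\OO_Y)$ as a direct summand of $H^i(X,W_m\OO_X)$, compatibly with $R$, $F$ and $V$. Statement (1) follows because $H^i(W\OO)=\varprojlim H^i(W_m\OO)$.

If $P$ is primitive at $p$, Lemma \ref{L:rank} also provides a line bundle $M$ for which $\Phi^{-1}(M)$ has rank prime to $p$. The corresponding maps $u_m$ are injective by Proposition \ref{P:split}. By the previous paragraph, the length of the target of $u_m$ is at most the length of its source. Thus $u_m$ is an isomorphism.
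\end{proof}

\begin{remark}\label{R:sharp}
In Theorem \ref{T:witt}(2), primitivity cannot be weakened to nondegeneracy for any $p$. Let $k$ be algebraically closed and let $N$ be the Dieudonn\'e module of a product of three supersingular elliptic curves. The operator $\tau=F^{-1}V$ defines an $\F_{p^2}$-structure on $N/VN\simeq k^3$. Let $N'\subset N$ be the preimage of a plane containing no nonzero $\F_{p^2}$-rational vector. Then $N'\simeq H^1(B,W\OO_B)$ for a supersingular abelian threefold $B$.

The smallest $\tau$-stable lattice containing $N'$ is $N$, and $N/N'$ has length $1$. The largest one contained in $N'$ is $VN$, and $N'/VN$ has length $2$. Duality exchanges these two lengths, so $N'$ is not isomorphic to $H^1(W\OO)$ of the dual abelian variety. Yet $B$ and its dual are derived equivalent by the Poincar\'e bundle.
\end{remark}

\section{Partners that come from characteristic $0$}\label{S:lift}

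In this section we prove the first assertion of Theorem \ref{T:lift}. The passage from Hodge numbers to slopes follows the pattern of Berthelot, Esnault and R\"ulling \cite{BER}.

Let $K$ and $K_0$ be the fraction fields of $A$ and $W$, and let $H^i(X/K_0)$ denote rational crystalline cohomology. We recall three facts.
\begin{enumerate}
\item The $F$-isocrystal $H^i(X,W\OO_X)_\Q$ is isomorphic to the part $H^i(X/K_0)_{<1}$ of slope less than $1$ \cite[II.3.5]{Illusie}.
\item There is an isomorphism $H^i(X/K_0)\otimes_{K_0}K\simeq H^i_{\rm dR}(\mathscr X_K/K)$, compatible with pullback, products, traces and Chern classes \cite{BO}.
\item With the Hodge filtration, $H^i(X/K_0)$ is weakly admissible, by the crystalline comparison theorem \cite{Faltings}. In particular, for a sub-$F$-isocrystal $N$, the sum of the slopes of $N$ is at least $\sum_jj\dim\operatorname{gr}^j(N\otimes K)$.
\end{enumerate}

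By nondegeneracy and Lemma \ref{L:rank}, there is a line bundle on $\mathscr Y_K$ whose inverse transform has rank $r\neq0$. Let $z$ be the associated correspondence on $\mathscr X_K\times\mathscr Y_K$. By Proposition \ref{P:key}, $z_*$ is injective on $H^i(\mathscr X_K,\OO)$.

The scheme $\mathscr X\times_A\mathscr Y$ is regular and projective over $A$, so its Grothendieck group of vector bundles surjects onto that of its generic fiber. Hence $z$ extends to a rational polynomial in Chern classes of bundles on $\mathscr X\times_A\mathscr Y$. Frobenius acts on the crystalline class of this extension by $p^n$, and we obtain a morphism of $F$-isocrystals
$$
u:H^i(X/K_0)\to H^i(Y/K_0).
$$
By (2), $u\otimes K$ is the action of $z$ on de Rham cohomology. It preserves the Hodge filtration and induces $z_*$ on $H^i_{\rm dR}/\Fil^1=H^i(\OO)$.

Let $N$ be the kernel of $u$ on $H^i(X/K_0)_{<1}$. Since $z_*$ is injective, $N\otimes K$ lies in $\Fil^1$. By (3) the slopes of $N$ have sum at least $\dim N$. Each of them is less than $1$, so $N=0$. Thus $u$ embeds $H^i(X/K_0)_{<1}$ in $H^i(Y/K_0)_{<1}$. Exchanging $X$ and $Y$ shows that the two spaces have the same dimension, and (1) completes the proof. \qed

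\section{Counting points}\label{S:count}

Let $X$ be a smooth projective variety of dimension $n$ over $\F_q$. The characteristic polynomial of geometric Frobenius on $H^i(X):=H^i(X_{\overline\F_q},\Q_\ell)$ has integer coefficients, and all of its complex roots have absolute value $q^{i/2}$ \cite{Deligne}. It is also the characteristic polynomial of the $q$-Frobenius on crystalline cohomology \cite{KM}.

Let $\Lambda$ be the set of algebraic integers $\lambda$, not divisible by $q$, all of whose conjugates have absolute value $q^{w/2}$ for some integer $w=w(\lambda)\geq0$. Every eigenvalue of Frobenius is uniquely of the form $\lambda q^j$ with $\lambda\in\Lambda$ and $j\geq0$, and it occurs in degree $w(\lambda)+2j$. Define
$$
m_{X,\lambda}(t):=\sum_{j\geq0}\big(\text{multiplicity of }\lambda q^j\text{ on }H^{w(\lambda)+2j}(X)\big)\,t^j\in\Z[t].
$$
The trace formula reads
\begin{equation}\label{E:trace}
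\#X(\F_{q^s})=\sum_{\lambda\in\Lambda}(-1)^{w(\lambda)}\lambda^s\,m_{X,\lambda}(q^s).\tag{$*$}
\end{equation}

Now let $X$ and $Y$ be as in Theorem \ref{T:count}, or as in Theorem \ref{T:lift} with $k=\F_q$, and set $d_\lambda:=m_{X,\lambda}-m_{Y,\lambda}$. The next lemma records what the Mukai motive gives. It uses no hypothesis on the kernel.

\begin{lem}\label{L:formal}
We have $d_\lambda(t)=t^{n-w(\lambda)}d_\lambda(1/t)$, and $(t-1)^2$ divides $d_\lambda$.
\end{lem}
\begin{proof}
Let $\mu$ be an eigenvalue on $H^i(X)$. Its complex conjugate $q^i/\mu$ has the same multiplicity. By Poincar\'e duality, so does $\mu q^{n-i}$ on $H^{2n-i}(X)$. For $\mu=\lambda q^j$ this exchanges $j$ with $n-w(\lambda)-j$, which gives the symmetry.

As in \cite{LO,H1}, the equivalence induces Frobenius equivariant isomorphisms
$$
\bigoplus_jH^{2j+\epsilon}(X)(j)\simeq\bigoplus_jH^{2j+\epsilon}(Y)(j)\qquad(\epsilon=0,1).
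$$
In the setting of Theorem \ref{T:lift}, these are obtained from the generic fibers by smooth proper base change. Distinct elements of $\Lambda$ do not differ by a power of $q$, so comparing multiplicities gives $d_\lambda(1)=0$. Differentiating the symmetry at $t=1$ then gives $d'_\lambda(1)=-d'_\lambda(1)$.
\end{proof}

\begin{lem}\label{L:constant}
We have $d_\lambda(0)=0$.
\end{lem}
\begin{proof}
Put $i=w(\lambda)$ and fix an embedding $\overline\Q\subset\overline\Q_p$. The number $\lambda/q$ is integral away from $p$ but is not an algebraic integer. Hence some conjugate $\lambda'$ of $\lambda$ has $p$-adic valuation smaller than that of $q$.

The characteristic polynomial on $H^i(X)$ is rational, so $\lambda$ and $\lambda'$ have the same multiplicity in it. Thus $m_{X,\lambda}(0)$ is the multiplicity of $\lambda'$ on the part of crystalline $H^i$ of slope less than $1$, that is, on $H^i(X,W\OO_X)_\Q$. The same holds for $Y$. These two $F$-isocrystals are isomorphic by Theorem \ref{T:witt}(2) or by section \ref{S:lift}.
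\end{proof}

\begin{proof}[Proof of Theorem \ref{T:count} and end of the proof of Theorem \ref{T:lift}]
Statement (1) is Lemma \ref{L:constant}. By the two lemmas, $d_\lambda=t(t-1)^2e_\lambda$ with $e_\lambda\in\Z[t]$. From \eqref{E:trace} we get
$$
\#X(\F_{q^s})-\#Y(\F_{q^s})=q^s(q^s-1)^2\sum_{\lambda\in\Lambda}(-1)^{w(\lambda)}\lambda^se_\lambda(q^s).
$$
The sum is both rational and an algebraic integer, so it is an integer. This proves (2).
\end{proof}

The one-sided statement in Theorem \ref{T:witt} is enough to produce rational points.

\begin{cor}
Let $X$ be a smooth projective, geometrically rationally chain connected variety of dimension $n$ over $\F_q$, with $p>2n$. Let $Y$ be a Fourier-Mukai partner of $X$, with kernel $P$ such that $\chi(P_y\otimes L)$ is prime to $p$ for some line bundle $L$ on $X$. Then $\#Y(\F_q)\equiv1\pmod q$. In particular, $Y$ has a rational point.
\end{cor}
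\begin{proof}
By Esnault's theorem \cite{Esnault}, $H^i(X,W\OO_X)_\Q=0$ for $i>0$. By Theorem \ref{T:witt}(1) the same holds for $Y$. The proof of Lemma \ref{L:constant} then shows that every eigenvalue of Frobenius on $H^i(Y)$ with $i>0$ is divisible by $q$.
\end{proof}

\begin{remark}\label{R:left}
By the symmetry and Lemma \ref{L:constant}, $d_\lambda$ has degree at most $n-w(\lambda)-1$. It is divisible by $t(t-1)^2$, so it vanishes when $w(\lambda)\geq n-3$. The zeta functions of $X$ and $Y$ can therefore differ only in the multiplicities of eigenvalues $\lambda q^j$ with $w(\lambda)\leq n-4$ and $0<j<n-w(\lambda)$. Our method does not determine these.
\end{remark}

\begin{thebibliography}{99}

\bibitem{A1} R.~Abuaf, \emph{Homological units}, Int. Math. Res. Not. (2017).

\bibitem{A2} R.~Abuaf, \emph{Hirzebruch signature theorem on Hochschild homology, with applications to derived invariance of Hodge numbers}, arXiv:2609.08917.

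\bibitem{A3} R.~Abuaf, \emph{Derived invariance of holomorphic two-forms and homological motives of stably holomorphically symplectic varieties}, arXiv:2611.11708.

\bibitem{AdB} N.~Addington and D.~Bragg, \emph{Hodge numbers are not derived invariants in positive characteristic}, with an appendix by A.~Petrov, Math. Ann. \textbf{387} (2023).

\bibitem{AnB} B.~Antieau and D.~Bragg, \emph{Derived invariants from topological Hochschild homology}, Algebr. Geom. \textbf{9} (2022).

\bibitem{AM} M.~Artin and B.~Mazur, \emph{Formal groups arising from algebraic varieties}, Ann. Sci. \'Ec. Norm. Sup. \textbf{10} (1977).

\bibitem{BER} P.~Berthelot, H.~Esnault and K.~R\"ulling, \emph{Rational points over finite fields for regular models of algebraic varieties of Hodge type $\geq1$}, Ann. of Math. \textbf{176} (2012).

\bibitem{BO} P.~Berthelot and A.~Ogus, \emph{$F$-isocrystals and de Rham cohomology I}, Invent. Math. \textbf{72} (1983).

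\bibitem{CR1} A.~Chatzistamatiou and K.~R\"ulling, \emph{Higher direct images of the structure sheaf in positive characteristic}, Algebra Number Theory \textbf{5} (2011).

\bibitem{CR2} A.~Chatzistamatiou and K.~R\"ulling, \emph{Hodge-Witt cohomology and Witt-rational singularities}, Doc. Math. \textbf{17} (2012).

\bibitem{Deligne} P.~Deligne, \emph{La conjecture de Weil I}, Publ. Math. IH\'ES \textbf{43} (1974).

\bibitem{Ekedahl} T.~Ekedahl, \emph{On the multiplicative properties of the de Rham-Witt complex I}, Ark. Mat. \textbf{22} (1984).

\bibitem{Esnault} H.~Esnault, \emph{Varieties over a finite field with trivial Chow group of $0$-cycles have a rational point}, Invent. Math. \textbf{151} (2003).

\bibitem{Faltings} G.~Faltings, \emph{Crystalline cohomology and $p$-adic Galois representations}, in: Algebraic analysis, geometry, and number theory, Johns Hopkins Univ. Press, 1989.

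\bibitem{Fulton} W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem{Gros} M.~Gros, \emph{Classes de Chern et classes de cycles en cohomologie de Hodge-Witt logarithmique}, M\'em. Soc. Math. France \textbf{21} (1985).

\bibitem{H1} K.~Honigs, \emph{Derived equivalent surfaces and abelian varieties, and their zeta functions}, Proc. Amer. Math. Soc. \textbf{143} (2015).

\bibitem{H2} K.~Honigs, \emph{Derived equivalence, Albanese varieties, and the zeta functions of $3$-dimensional varieties}, with an appendix by J.~Achter, S.~Casalaina-Martin, K.~Honigs and C.~Vial, Proc. Amer. Math. Soc. \textbf{146} (2018).

\bibitem{KM} N.~Katz and W.~Messing, \emph{Some consequences of the Riemann hypothesis for varieties over finite fields}, Invent. Math. \textbf{23} (1974).

\bibitem{Keller} B.~Keller, \emph{On the cyclic homology of ringed spaces and schemes}, Doc. Math. \textbf{3} (1998).

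\bibitem{LO} M.~Lieblich and M.~Olsson, \emph{Fourier-Mukai partners of K3 surfaces in positive characteristic}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{48} (2015).

\bibitem{MTY} S.~Ma, Y.~Tu and S.~Yang, \emph{On a conjecture of Orlov}, arXiv:2612.33890.

\bibitem{MS} E.~Macr\`i and P.~Stellari, \emph{Infinitesimal derived Torelli theorem for K3 surfaces}, with an appendix by S.~Mehrotra, Int. Math. Res. Not. (2009).

\bibitem{Illusie} L.~Illusie, \emph{Complexe de de Rham-Witt et cohomologie cristalline}, Ann. Sci. \'Ec. Norm. Sup. \textbf{12} (1979).

\bibitem{Shk} D.~Shklyarov, \emph{Hirzebruch-Riemann-Roch-type formula for DG algebras}, Proc. Lond. Math. Soc. \textbf{106} (2013).

\end{thebibliography}

\end{document}
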